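\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Sect}{\mathsf{Sect}}
\newcommand{\Fun}{\mathsf{Fun}}
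\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\src}{src}

\title{Reedy Families: Sharp Conditions for\\ Model Structures and Strictification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cE\to\cR$ be a family of model categories over a Reedy category, whose transition functors need not be adjoints. We give a necessary and sufficient condition for its sections to carry the Reedy model structure, and another for the sections of an admissible family to strictify the higher-categorical ones. The second condition is not automatic, so Balzin's comparison theorem needs a correction; once the condition holds, admissibility can be dropped. We also classify the bases over which no condition is needed. Every opfibred family has a model category of sections exactly when $\cR_+$ is free, and every such family strictifies exactly when the slices of $\cR_+$ are posets without crowns.
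\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

If $\cR$ is a Reedy category and $\cM$ is a model category, then $\Fun(\cR,\cM)$ has a model structure with objectwise weak equivalences \cite{HOVEY}, and this model structure presents the $(\infty,1)$-category of homotopy coherent diagrams \cite{CIS}. Neither statement asks anything of $\cM$. This paper determines how far the two statements survive when the model category varies with the object of $\cR$, along functors that need not preserve colimits or limits.

Throughout, $\cR$ is a Reedy category with degrees in $\mathbb N$. Thus it has wide subcategories $\cR_-$ and $\cR_+$, whose non-identity arrows respectively lower and raise the degree, and each arrow is uniquely an arrow of $\cR_-$ followed by one of $\cR_+$. We write $Lat(x)$ for the category of non-identity $\cR_+$-arrows $s:y\to x$, and $Mat(x)$ for that of non-identity $\cR_-$-arrows $r:x\to z$.

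\subsubsection*{Model structures on sections}

Our setting is the one introduced by Balzin \cite{BAL}. A \emph{semifibration} $\cE\to\cR$ has transition functors $s_!$ along $\cR_+$ and $r^*$ along $\cR_-$. A section $S$ then has latching and matching objects
\[
\Lat_xS=\colim_{s\in Lat(x)}s_!S(y),\qquad \Mat_xS=\lim\nolimits_{r\in Mat(x)}r^*S(z)
\]
in the fibre $\cE(x)$. When the fibres are model categories, Reedy cofibrations and fibrations are defined through relative latching and matching maps. We call them \emph{anodyne} if all these maps are also weak equivalences.

In a \emph{model} semifibration the functors $s_!$ are left derivable and the functors $r^*$ are right derivable. It is \emph{admissible} if the same holds for $\Lat_x$ and $\Mat_x$. A \emph{left family} is a model semifibration that is also a Grothendieck opfibration. Definition \ref{def:model} and Remark \ref{rem:convention} give the precise conventions.

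Balzin constructs a Reedy model structure on $\Sect(\cR,\cE)$ for admissible $\cE$ \cite[Theorem 1]{BAL}. Our first result, which combines Theorems \ref{thm:criterion} and \ref{thm:free}, says exactly how much of this hypothesis is needed.

\begin{introthm}\label{intro:model}
\begin{enumerate}
\item For a semifibration in model categories, the Reedy classes form a model structure on $\Sect(\cR,\cE)$ if and only if anodyne cofibrations and anodyne fibrations are objectwise weak equivalences.
\item The sections of every left family over $\cR$ admit some model structure with objectwise weak equivalences if and only if $\cR_+$ is free on a graph. The same holds for every model semifibration if and only if both $\cR_+$ and $\cR_-$ are free.
\end{enumerate}
\end{introthm}

The first part is elementary, and is close to the bigluing arguments of Shulman \cite{SHUL} and to the work of Cagne and Melli\`es \cite{CM}. The second part excludes every choice of cofibrations, not only the Reedy one.

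\subsubsection*{Strictification}

Write $L$ for $(\infty,1)$-localisation. Inverting the fibrewise weak equivalences gives $L\cE\to\cR$ and a comparison functor
\[
\Phi:L\Sect(\cR,\cE)\longrightarrow\Sect(\cR,L\cE).
\]
According to \cite[Theorem 2]{BAL}, $\Phi$ is an equivalence for every admissible left family. This is false in that generality. Let $\cR$ be the direct category $a\rightrightarrows b\to x$ with equal composites. Take the terminal category as the fibre over $a$ and over $b$, take $\cE(x)=\SSet$, and let the transition functors to $\cE(x)$ pick out the point. The functor $\Lat_x$ is constant, so the family is admissible, and its sections are pointed simplicial sets. But the sections of $L\cE$ are spaces under $|Lat(x)|\simeq S^1$, and $\Phi$ reaches only null-homotopic maps out of $S^1$. Example \ref{exm:product} gives a failure in which all fibres are $\SSet$ and the only non-identity transition functor is $X\mapsto X\times X$.

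The missing condition is the following. Call $\cE$ \emph{exact} if the latching objects of Reedy cofibrant sections are cofibrant and are homotopy colimits, and dually for matching objects. The next statement follows from Proposition \ref{prop:derived} and Theorem \ref{thm:comparison}.

\begin{introthm}\label{intro:comparison}
Let $\cE\to\cR$ be a left family or, more generally, a model semifibration that is a preopfibration with left derivable transition functors.
\begin{enumerate}
\item If $\cE$ is exact, then $\Sect(\cR,L\cE)$ is the localisation of the category of Reedy cofibrant-fibrant sections. If moreover $\cE$ is a left family, or the Reedy model structure exists, then $\Phi$ is an equivalence.
\item If $\cE$ is admissible, then $\Phi$ is an equivalence if and only if $\cE$ is exact.
\end{enumerate}
\end{introthm}

The first part needs neither admissibility nor a model structure on sections, and it allows transition functors that compose only laxly. For this reason the proof does not compute mapping spaces of sections. It rectifies finite diagrams of higher-categorical sections, one object at a time.

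One would most like strictification to hold with no hypothesis on the family. Theorem \ref{thm:crowns} finds all the Reedy categories for which it does. A \emph{crown} in a poset is a family $(a_i,b_i)_{i\in\mathbb Z/n}$, $n\ge2$, such that $a_i\le b_j$ exactly when $j\in\{i,i+1\}$. For $n=2$ we also require that no element lies above both $a_i$ and below both $b_i$.

\begin{introthm}\label{intro:crowns}
The functor $\Phi$ is an equivalence for every left family over $\cR$, admissible or not, if and only if each slice $\cR_+/x$ is a poset without crowns.
\end{introthm}

Among direct categories, the grids $[m]\times[n]$ satisfy this condition and the cube $[1]^3$ does not. By a theorem of Kelly and Rival \cite{KR}, the finite lattices satisfying it are the dismantlable ones. It fails for $\Delta$ and $\Delta^{\mathsf{op}}$. Over the commutative square, Theorems \ref{intro:model} and \ref{intro:crowns} show that strictification always holds, although there may be no model structure with the required weak equivalences.

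Strictification for Quillen presheaves goes back to Hirschowitz and Simpson \cite{HS}. It was proved over arbitrary small bases in \cite{BAL}, and by Harpaz \cite{HARP} for simplicial combinatorial fibres. Quillen presheaves are exact, so these results are unaffected. The comparison theorem of \cite{BAL} is also used in \cite{BAL2}; we have not examined whether the families occurring there are exact. On the combinatorial side, Lemma \ref{lem:amalgam} has finite forerunners in the work of K\"unzer \cite{KUN} on colimits of pure monomorphisms and of Chen \cite{CHEN} on amalgamation.

Two questions are not settled here. We do not claim that exactness is necessary for an individual non-admissible family. Nor do we classify the bases over which all \emph{admissible} left families are exact, although Remark \ref{rem:delta} shows that $\Delta$ is not one of them.

\subsubsection*{Organisation of the paper}

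Section \ref{sec:semi} sets up Reedy induction for ordinary and higher semifibrations together. Section \ref{sec:model} proves Theorem \ref{intro:model} and constructs the test families used in both classifications. Section \ref{sec:comp} proves Theorems \ref{intro:comparison} and \ref{intro:crowns}.

\section{Semifibrations and Reedy induction}\label{sec:semi}

\subsection{Conventions}

We use quasicategories, identify a category with its nerve, write $|C|$ for the classifying space of $C$, and enlarge the universe when necessary. A \emph{sieve} is a full subcategory containing the source of each arrow whose target it contains; \emph{cosieves} are dual. Model categories have all small limits and colimits, and their factorisations need not be functorial. We use the following facts about a model category $\cM$, and their duals.

\begin{itemize}
\item[(M1)] $L\cM$ is complete and cocomplete, and $\cM\to L\cM$ preserves the colimit of a projectively cofibrant diagram on a direct category. It preserves coproducts of cofibrant objects, pushouts of spans of cofibrant objects with one leg a cofibration, and transfinite composites of cofibrations between cofibrant objects \cite[\S2.5]{BHH}, \cite[Chapter 7]{CIS}.
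\item[(M2)] If $Y$ is cofibrant and $Z_\bullet$ is a simplicial resolution, that is, a Reedy fibrant and homotopically constant simplicial object, then $|\cM(Y,Z_\bullet)|\simeq\Map_{L\cM}(Y,Z_0)$ \cite{DK}.
\item[(M3)] If $B$ is fibrant, then $L(\cM/B)\simeq(L\cM)_{/B}$ \cite[Corollary 7.6.13]{CIS}.
\end{itemize}

Write $\cM_{A//B}$ for the category of factorisations of a given map $A\to B$. By (M3) and its dual in $\cM/B$, we have $L(\cM_{A//B})\simeq(L\cM)_{A//B}$ when $A$ is cofibrant and $B$ is fibrant.

Unique factorisation in $\cR$ gives the cancellation rules
\begin{equation}\label{eq:cancel}
gf\in\cR_+\ \Rightarrow\ f\in\cR_+,\qquad gf\in\cR_-\ \Rightarrow\ g\in\cR_-.
\end{equation}
An \emph{induction order} is a well-ordering of the objects of $\cR$ in which the sources of the arrows in $Lat(x)$ and the targets of the arrows in $Mat(x)$ precede $x$. Any well-ordering refining the degree is one. Its initial segments, such as $\cR_{<x}$ and $\cR_{\le x}$, are regarded as full subcategories. They are Reedy categories with the same latching and matching categories as $\cR$.

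\subsection{Adding one object}

Given a functor $\cX\to\cR$ from a quasicategory, let $\cX(x)$ be the fibre over $x$ and $\Map_f$ the space of arrows over $f$. Such a functor is a categorical fibration, because $\cR$ has no non-identity isomorphisms.

\begin{defn}\label{def:semi}
The functor $\cX\to\cR$ is a \emph{semifibration} if its fibres are complete and cocomplete, and if for all $s:y\to x$ in $\cR_+$, $r:x\to z$ in $\cR_-$, $Y\in\cX(y)$ and $Z\in\cX(z)$:
\begin{enumerate}
\item there is an arrow $Y\to s_!Y$ over $s$ which corepresents $\Map_s(Y,-)$ on $\cX(x)$;
\item there is an arrow $r^*Z\to Z$ over $r$ which represents $\Map_r(-,Z)$ on $\cX(x)$;
\item the composition map $\Map_{\cX(x)}(s_!Y,r^*Z)\to\Map_{rs}(Y,Z)$ is an equivalence.
\end{enumerate}
\end{defn}

For an ordinary category, conditions (1)--(3) are those of \cite[\S1.3]{BAL}, together with the uniqueness of factorisations asserted there. If arrows as in (1) exist over all arrows of $\cR$, we speak of a \emph{preopfibration}.

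By (1), the pullback of $\cX$ to $Lat(x)\star\{x\}$ is a coCartesian fibration over $[1]$. Hence a section $S$ over $\cR_{<x}$ gives a diagram $s\mapsto s_!S(y)$ in $\cX(x)$, and the arrows $S(y)\to s_!S(y)$ are natural in $s$. The colimit of this diagram is $\Lat_xS$, and $\Mat_xS$ is defined dually.

The next result extends \cite[Proposition 3.17]{BAL} to semifibrations. The manipulations with joins are taken from that paper.

\begin{prop}\label{prop:induction}
For a semifibration $\cX\to\cR$ there is a Cartesian square of quasicategories
\[
\begin{CD}
\Sect(\cR_{\le x},\cX)@>>>\Fun([2],\cX(x))\\
@VVV @VVV\\
\Sect(\cR_{<x},\cX)@>>>\Fun([1],\cX(x)),
\end{CD}
\]
whose rows send $S$ to $\Lat_xS\to S(x)\to\Mat_xS$ and to $\Lat_xS\to\Mat_xS$. Thus the extensions to $x$ of a section $S$ over $\cR_{<x}$ form the quasicategory $\cX(x)_{A//B}$, where $A=\Lat_xS$ and $B=\Mat_xS$.

Suppose that a functor $F:\cX\to\cX'$ between semifibrations over $\cR$ preserves the universal arrows $S(y)\to s_!S(y)$ and $r^*S(z)\to S(z)$, the colimit $A$ and the limit $B$. Then its effect on extensions of $S$ is the induced functor $\cX(x)_{A//B}\to\cX'(x)_{FA//FB}$.
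\end{prop}

\begin{proof}
If $P'\subset P$ is right anodyne and $Q'\subset Q$ is left anodyne, then by \cite[Lemma 2.1.2.3]{HTT} both inclusions
\begin{equation}\label{eq:join}
(P\star Q)\cup(P'\star x\star Q')\ \subset\ (P\star Q)\cup(P'\star x\star Q)\ \subset\ P\star x\star Q
\end{equation}
are inner anodyne. By \cite[Proposition A.2.9.14]{HTT}, $\cR_{\le x}$ is the homotopy pushout of $\cR_{<x}\leftarrow P\star Q\to P\star x\star Q$ for $P=\cR_{<x}/x$ and $Q=x\backslash\cR_{<x}$. Unique factorisation makes $Lat(x)$ reflective in $P$ and $Mat(x)$ coreflective in $Q$. By \eqref{eq:join}, the left column of our square is therefore a base change of restriction along
\[
C^\circ=Lat(x)\star Mat(x)\ \subset\ C=Lat(x)\star x\star Mat(x).
\]

Let $q:\cX_C\to C$ be the pullback of $\cX$. For $Z$ over $r\in x\star Mat(x)$, where the vertex $x$ stands for $r=\id_x$, Definition \ref{def:semi} gives
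\[
\Map_r(\Lat_xS,Z)\simeq\lim\nolimits_s\Map_{\cX(x)}(s_!S(y),r^*Z)\simeq\lim\nolimits_s\Map_{rs}(S(y),Z).
\]
So $\Lat_xS$ is a $q$-colimit of $S|_{Lat(x)}$. Dually, $\Mat_xS$ is a $q$-limit of $S|_{Mat(x)}$.

Put $\hat C=Lat(x)\star l\star x\star m\star Mat(x)$, where the new vertices $l,m$ lie over $x$, and let $\hat C^\circ$ be obtained by deleting the vertex $x$. Call a section over $\hat C$ or $\hat C^\circ$ universal if its values at $l$ and $m$ are this $q$-colimit and this $q$-limit. By relative Kan extension \cite[Proposition 4.3.2.15]{HTT}, the universal sections are equivalent, by restriction, to the sections over $C$ or $C^\circ$ respectively. Now $l$ is terminal in $Lat(x)\star l$ and $m$ is initial in $m\star Mat(x)$. By \eqref{eq:join}, $\hat C$ is the homotopy pushout of $\hat C^\circ\leftarrow l\star m\to l\star x\star m$. Universality depends only on the restriction to $\hat C^\circ$, so we obtain the Cartesian square.

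Finally, $F$ commutes with all the restriction functors used above, and by assumption it preserves the universal section over $\hat C^\circ$ determined by $S$.
\end{proof}

\begin{corr}\label{cor:ext}
A section $S$ over an initial segment $\cD\subset\cR$ has an extension $\ext S$ to $\cR$ whose latching maps are equivalences outside $\cD$. For each section $V$, restriction is an equivalence $\Map(\ext S,V)\simeq\Map(S,V|_\cD)$.
\end{corr}

\begin{proof}
At each new object choose the factorisation $A=A\to B$. This diagram is left Kan extended from $\{0,2\}\subset[2]$, so by Proposition \ref{prop:induction} the space of maps to $V$ does not change. At limit stages, take unions of nerves.
\end{proof}

\section{Model structures on sections}\label{sec:model}

\subsection{The criterion}

From now on $\cE\to\cR$ is a semifibration of ordinary categories whose fibres are model categories.

\begin{defn}
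A map of sections $S\to T$ is a \emph{Reedy cofibration} if all the maps $\Lat_xT\sqcup_{\Lat_xS}S(x)\to T(x)$ are cofibrations, and an \emph{anodyne cofibration} if they are trivial cofibrations. \emph{Reedy fibrations} and \emph{anodyne fibrations} are defined dually, using $S(x)\to T(x)\times_{\Mat_xT}\Mat_xS$.
\end{defn}

The word anodyne is used as for Barton's premodel categories \cite{BART}. A section $S$ is Reedy cofibrant when all the maps $\Lat_xS\to S(x)$ are cofibrations, and dually. We write $\Sect(\cR,\cE)_{cf}$ for the full subcategory of Reedy cofibrant-fibrant sections.

The functor $\ext$ preserves Reedy cofibrations, anodyne cofibrations and Reedy cofibrant sections, since the new relative latching maps are invertible. Conditions imposed on latching objects over $\cR$ therefore pass to initial segments, and so, dually, do conditions on matching objects.

\begin{lemma}\label{lem:wfs}
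The category $\Sect(\cR,\cE)$ is complete and cocomplete. Reedy cofibrations and anodyne fibrations form a weak factorisation system, and so do anodyne cofibrations and Reedy fibrations.
\end{lemma}

\begin{proof}
This is the usual induction, as in \cite[\S2.2]{BAL}. The colimit $V$ of a diagram $(S_i)$ has
\[
V(x)=\Lat_xV\sqcup_{\colim_i\Lat_xS_i}\colim_iS_i(x),
\]
and limits are dual. To factor $S\to T$ through $V$, factor the map
\[
\Lat_xV\sqcup_{\Lat_xS}S(x)\longrightarrow T(x)\times_{\Mat_xT}\Mat_xV
\]
in $\cE(x)$. Extending a lift to $x$ is a lifting problem between a relative latching map and a relative matching map. These maps are functorial, so all four classes are closed under retracts.
\end{proof}

\begin{thm}\label{thm:criterion}
Reedy cofibrations, Reedy fibrations and objectwise weak equivalences form a model structure on $\Sect(\cR,\cE)$ if and only if all anodyne cofibrations and anodyne fibrations are objectwise weak equivalences.
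\end{thm}

\begin{proof}
In such a model structure the trivial (co)fibrations are the anodyne ones, by Lemma \ref{lem:wfs}. This proves necessity.

For sufficiency it remains, by duality, to show that a Reedy cofibration $S\to T$ which is an objectwise weak equivalence is anodyne. Suppose that it is anodyne over $\cR_{<x}$. Let $V$ agree with $T$ on $\cR_{<x}$, and define inductively $V(z)=\Lat_zV\sqcup_{\Lat_zS}S(z)$ for $z\ge x$, with its canonical map to $\Mat_zV$. Then $S\to V$ is an anodyne cofibration, so $S(x)\to V(x)$ is a weak equivalence. Hence so is $V(x)\to T(x)$, which is the relative latching map of $S\to T$ at $x$.
\end{proof}

\begin{defn}\label{def:model}
A functor is \emph{left derivable} if it preserves cofibrations, trivial cofibrations and cofibrant objects; \emph{right derivable} functors are dual. We call $\cE$ a \emph{model semifibration} if the functors $s_!$, $s\in\cR_+$, are left derivable and the functors $r^*$, $r\in\cR_-$, are right derivable. A model semifibration is
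\begin{enumerate}
\item \emph{admissible} if all $\Lat_x$ are left derivable and all $\Mat_x$ are right derivable, where the anodyne classes of maps of sections play the role of the trivial ones;
\item a \emph{left family} if it is a Grothendieck opfibration.
\end{enumerate}
\end{defn}

An admissible family satisfies the criterion of Theorem \ref{thm:criterion}, since $S(x)\to T(x)$ is a cobase change of $\Lat_xS\to\Lat_xT$ followed by the relative latching map, and dually. The converse fails; see Remark \ref{rem:weaker}.

\begin{rem}\label{rem:convention}
Preservation of cofibrant objects is not part of the definition of a left derivable functor in \cite{BAL}, but it is used in the comparison argument there, both for $s_!$ and for $\Lat_x$. Without it one meets, already over $[1]$, undercategories of non-cofibrant objects, which need not be homotopy invariant. Up to this convention, admissible left families are the left model Reedy fibrations of \cite{BAL}. Theorem \ref{thm:criterion} does not involve the convention, and our counterexamples are valid under both definitions.
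\end{rem}

\begin{lemma}[{cf.\ \cite[Lemma 2.10]{BAL}}]\label{lem:matching}
In a left family, all transition functors $f_!$ are left derivable, all $\Mat_x$ are right derivable, and anodyne fibrations are objectwise trivial fibrations. If $S$ is Reedy fibrant, then the diagram $r\mapsto r^*S(z)$ on $Mat(x)$ is injectively fibrant.
\end{lemma}

\begin{proof}
For $r\in\cR_-$ the functor $r^*$ is right adjoint to $r_!$, so these form a Quillen pair. Every $f_!$ is a composite $s_!r_!$, hence is left derivable. The functors $r^*$ preserve limits and are compatible with composition, and the matching category of $(r:x\to z)$ in $Mat(x)$ is $Mat(z)$. Given $S\to T$, the induced map of diagrams on $Mat(x)$ therefore has as its relative matching map at $r$ the image under $r^*$ of that of $S\to T$ at $z$. The same holds for absolute matching maps. The claims follow because $\lim_{Mat(x)}$ is right Quillen.
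\end{proof}

\subsection{Test families}

We now construct left families in which a prescribed diagram appears on one latching category. The transition functors along $\cR_-$ have to remain left adjoints, and this dictates the form of the construction.

\begin{const}\label{const:test}
Fix $x\in\cR$, a cosieve $U\subset Lat(x)$, a model category $\cN$ and a left derivable functor $\psi:\cN\to\SSet$. Let $\cB(y)$ be the product of copies of $\cN$ indexed by all $\cR_+$-arrows $g$ with target $y$. For $A\in\cB(y)$, $f:y\to z$ and $k:y\to x$, put
\[
(f_!A)_{g'}=\coprod_{g:\ fg=g'}A_g,\qquad \varphi_k(A)=\psi\Big(\coprod_{g:\ kg\in U}A_g\Big).
\]
By \eqref{eq:cancel}, regrouping coproducts gives coherent isomorphisms $(f'f)_!\cong f'_!f_!$ and $\varphi_{kf}\cong\varphi_kf_!$. Each $f_!:\cB(y)\to\cB(z)$ is left Quillen. Now set
\[
\cE(y)=\cB(y)\times\prod_{h\in\cR_-(y,x)}\SSet,
\]
and let $f_!(A,Z)=(f_!A,Z')$, where for $h\in\cR_-(z,x)$
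\[
Z'_h=\begin{cases}Z_{hf}&\text{if }hf\in\cR_-,\\ \varphi_{hf}(A)&\text{otherwise.}\end{cases}
\]
By \eqref{eq:cancel}, the arrows not in $\cR_-$ form a sieve $\Sigma\subset\cR/x$, so these formulas define a pseudofunctor. All $f_!$ are left derivable. If $f\in\cR_-$, then only the first case occurs and $f_!$ is left Quillen. The Grothendieck construction $\cE\to\cR$ is thus a left family.
\end{const}

Note that $\cE(y)=\cB(y)$ if $\deg y<\deg x$, and that $\cE(x)=\cB(x)\times\SSet$. A section of $\cE$ is a pair $(A,G)$, where $A$ is a section of $\cB$ and $G:\cR/x\to\SSet$ extends the diagram $(k:y\to x)\mapsto\varphi_k(A(y))$ on $\Sigma$. The second component of its latching object at $x$ is $\colim_{Lat(x)}G$. As $Lat(x)$ is reflective in $\Sigma$, a map from this colimit to a simplicial set $Z$ defines a section with $G$ constant at $Z$ outside $\Sigma$. We denote that section by $(A,Z)$.

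A family $\alpha=(\alpha(w))_{w\in\cR}$ of objects of $\cN$ gives, functorially, a section $A^\alpha$ of $\cB$. It has $A^\alpha(y)_g=\alpha(\src g)$, where $\src$ denotes the source, and its structure maps are fold maps. The corresponding diagram on $Lat(x)$ is
\begin{equation}\label{eq:test}
s\longmapsto\psi\Big(\coprod_{u\in U}\ \coprod_{\Hom(u,s)}\alpha(\src u)\Big).
\end{equation}

\begin{rem}\label{rem:weaker}
Let $\cN=\{0<1\}$, with only identities as weak equivalences, and let $\psi(0)=\emptyset$, $\psi(1)=\Delta^0$. An anodyne cofibration is then the identity on $A$ and a trivial Reedy cofibration on $G\in\Fun(\cR/x,\SSet)$. So the Reedy model structure exists, by Lemma \ref{lem:matching} and Theorem \ref{thm:criterion}. The family need not be admissible. Let $x$ be the last vertex of a commutative square and $U=Lat(x)$. Raising $\alpha$ from $0$ to $1$ at the first vertex, with $\alpha=1$ elsewhere, gives a Reedy cofibration between sections $(A^\alpha,\Delta^0)$. On the second components of the latching objects at $x$ it induces $\Delta^0\sqcup\Delta^0\to\Delta^0$.
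\end{rem}

\subsection{Free categories}

\begin{thm}\label{thm:free}
The following are equivalent.
\begin{enumerate}
\item $\cR_+$ is the free category on a graph.
\item Every left family over $\cR$ is admissible.
\item For every left family, $\Sect(\cR,\cE)$ has some model structure whose weak equivalences are the objectwise ones.
\end{enumerate}
The same equivalences hold for all model semifibrations, provided that \textup{(1)} is required of both $\cR_+$ and $\cR_-$.
\end{thm}

\begin{proof}
If $\cR_+$ is free, each component of $Lat(x)$ has a generating arrow as its terminal object. So $\Lat_xS=\coprod_ss_!S(y)$, with $s$ running over the generators ending at $x$. Induction on the degree shows that $\Lat_x$ and evaluation at $x$ are left derivable, as in \cite[Lemma 2.10]{BAL}. This holds in any model semifibration. With Lemma \ref{lem:matching} and Theorem \ref{thm:criterion} it gives (1)$\Rightarrow$(2)$\Rightarrow$(3). The last assertion will follow by duality once we prove (3)$\Rightarrow$(1).

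For a non-identity $\cR_+$-arrow $k:a\to x$, let $F(k)$ be the category of its factorisations into two non-identity $\cR_+$-arrows, so that $k\backslash Lat(x)=\{k\}\star F(k)$. If every $F(k)$ is empty or connected, then $\cR_+$ is free. Indeed, by induction on $\deg x-\deg a$, each object of $F(k)$ determines a unique word in the indecomposable arrows, and objects joined by an arrow determine the same word. So if (1) fails, we can fix $k:a\to x$ such that $F(k)$ has at least two components.

Let $\cN_1$ be the lattice $\{0,e,e',1\}$, with $e$ and $e'$ incomparable. It is a model category in which all arrows are cofibrations, $e\to1$ is the only non-identity weak equivalence, and all arrows other than $e\to1$ are fibrations. Define $\theta:\cN_1\to\SSet$ by $\theta(1)=\Delta^1$ and $\theta(n)=\{0\}\subset\Delta^1$ for $n\ne1$. Apply Construction \ref{const:test} to
\[
\cN=\cN_1\times\SSet,\qquad\psi(n,Y)=\theta(n)\times Y,
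\]
and the cosieve $U$ generated by $k$. Let $\alpha,\beta,\gamma$ take the values $(e,\Delta^0)$, $(1,\Delta^0)$, $(e',\Delta^0)$ respectively at $a$, and the value $(1,\emptyset)$ elsewhere.

The only object of $U$ with source $a$ is $k$. For $\alpha$, the diagram \eqref{eq:test} is therefore $\Delta^0$ at $k$ and $\Delta^1\times\Hom(k,s)$ at $s\ne k$. Its colimit $Z$ consists of one edge for each component of $F(k)$, these edges being glued at their initial vertices. For $\beta$ the colimit is $\Delta^1$. We obtain an objectwise weak equivalence
\[
S=(A^\alpha,Z)\longrightarrow T=(A^\beta,\Delta^1).
\]
Assuming (3), factor it as a trivial cofibration $S\to V$ followed by a trivial fibration $V\to T$. Write $V=(A,G)$ and $A(a)_{\id}=(n,Y)$. Then $n\ge e$, and the map from $S$ picks out a vertex $y_0\in Y$.

The base change of $V\to T$ along $(A^\gamma,\Delta^1)\to T$ is a weak equivalence. The projection to $\Sect(\cR,\cB)$ preserves limits, having a left adjoint given by Kan extension from $\Sigma$. Limits of sections of the opfibration $\cB$ are objectwise. Hence $n\wedge e'\to e'$ is a weak equivalence, which forces $n=1$.

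Consequently $G(k)=\Delta^1\times Y$. For each $(g:k\to s)\in F(k)$, the map $S\to V$ carries the edge $\Delta^1\times\{g\}$ to the image under $G(g)$ of $\Delta^1\times\{y_0\}$. So all the non-degenerate edges of $Z$ have the same image in $G(\id_x)$. In particular $Z\to G(\id_x)$ factors through the quotient $Z'$ of $Z$ that identifies their final vertices.

Now take the cobase change of $S\to V$ along $S\to(A^\alpha,Z')$. The latter map is the identity on $A^\alpha$, so this pushout is computed objectwise on $\cR/x$. At $\id_x$ we get a weak equivalence
\[
Z'\longrightarrow G(\id_x)\sqcup_ZZ'=G(\id_x).
\]
But $G(\id_x)\simeq Z$ is contractible, whereas $Z'$ is a graph containing a cycle. This is a contradiction.
\end{proof}

\section{Strict and higher sections}\label{sec:comp}

\subsection{Localising a family}

We recognise localisations by a form of Hinich's key lemma \cite{HIN,HIN2}. Let $F:\cA\to\cY$ be a functor from a category to a quasicategory, and let $W$ be the class of arrows it inverts. Write $w\Fun([n],\cA)$ for the category of functors and transformations with components in $W$, and $\cG_n$ for the maximal Kan complex in $\Fun([n],\cY)$. For $\sigma\in\cG_n$, put
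\[
\cA_\sigma=w\Fun([n],\cA)\times_{\cG_n}(\cG_n)_{/\sigma}.
\]

\begin{lemma}\label{lem:key}
Suppose that for all $n$ and $\sigma$, every functor from a finite, possibly empty, poset $J$ to $\cA_\sigma$ is joined by a zig-zag of natural transformations to one that extends over the cone $J^\triangleright$. Then $F$ is a localisation at $W$.
\end{lemma}

\begin{proof}
Any map from a sphere to $|\cA_\sigma|$ is represented on an iterated barycentric subdivision of the boundary of a simplex, which is a finite poset. So $\cA_\sigma$ is weakly contractible. It is the homotopy fibre of $w\Fun([n],\cA)\to\cG_n$ over $\sigma$, and hence this map is a weak homotopy equivalence for every $n$. It remains to apply the theorem that the complete Segal space associated to $[n]\mapsto|w\Fun([n],\cA)|$ is that of the localisation of $\cA$ at $W$ \cite{MG,AC}.
\end{proof}

\begin{defn}
A \emph{derived family} of a model semifibration $\cE$ is a functor $\lambda:\cE\to\cX$ over $\cR$, with $\cX$ a semifibration, which induces equivalences $L(\cE(x))\simeq\cX(x)$ and preserves the universal arrows $Y\to s_!Y$ for cofibrant $Y$ and $r^*Z\to Z$ for fibrant $Z$.
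\end{defn}

For opfibrations, the next statement is contained in \cite[\S3.2]{BAL}; see also \cite{HIN}. Localisations of locally coCartesian fibrations are studied in \cite{HM}. We give a direct proof of what we need.

\begin{prop}\label{prop:derived}
Let $\cE\to\cR$ be a model semifibration that is a preopfibration with all $f_!$ left derivable, for instance a left family. Then $\lambda:\cE\to L\cE$ is a derived family.
\end{prop}

\begin{proof}
Let $\cE_c\subset\cE$ be spanned by the cofibrant objects of the fibres. We first show that $L\cE_c\simeq L\cE$. Let $\tilde\cE\subset\Fun([1],\cE)$ be spanned by the fibrewise weak equivalences $Q\to Y$ with $Q$ cofibrant. The functor $\cE_c\to\tilde\cE$, $Q\mapsto\id_Q$, is inverse to the source functor up to natural weak equivalence. The target functor $\tilde\cE\to\cE$ inverts only weak equivalences, and each weak equivalence of $\cE$ is the image of one. So it suffices to show that the target functor is a localisation.

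We use Lemma \ref{lem:key}. Given $\sigma:[n]\to\cE$, let $\cM$ be the category of sections of the pullback of $\cE$ to the direct category $[n]$. As $[n]$ is free, this pullback is admissible by Theorem \ref{thm:free}. So $\cM$ is a model category, and its cofibrant objects are objectwise cofibrant. The category $\tilde\cE_\sigma$ is equivalent to that of weak equivalences $Q\to\sigma$ in $\cM$ with $Q$ objectwise cofibrant. Fix a trivial fibration $Q_0\to\sigma$ with $Q_0$ cofibrant. Any $J$-diagram of such $Q$ has a projectively cofibrant replacement in $\Fun(J,\cM)$, and by lifting, this replacement maps over $\sigma$ to the constant diagram $Q_0$. This is the required zig-zag.

Now let $Z_\bullet$ be a simplicial resolution in $\cE(z)$, and let $Y\in\cE(y)$ be cofibrant. We claim that the natural map
\begin{equation}\label{eq:maps}
|\cE(Y,Z_\bullet)|=\coprod_{f:y\to z}|\cE(z)(f_!Y,Z_\bullet)|\longrightarrow\Map_{L\cE}(\lambda Y,\lambda Z_0)
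\end{equation}
is an equivalence. By (M2) we may assume that all $Z_n$ are cofibrant. The left side, as a presheaf of spaces on $\cE_c$, is the colimit of the presheaves represented by the $Z_n$. Its left Kan extension to $L\cE_c$ is thus represented by $\lambda Z_0$, since $\lambda Z_\bullet$ is essentially constant. But this presheaf already inverts weak equivalences, by (M2) and Ken Brown's lemma, so it is the restriction of its Kan extension. This proves the claim.

The summand $f=\id$ in \eqref{eq:maps} identifies the fibres of $L\cE$ with the localisations of the fibres. The summand $f=s$ shows that $\lambda Y\to\lambda s_!Y$ is universal. If $r:x\to z$ is in $\cR_-$, then $r^*$ is right Quillen, so $r^*Z_\bullet$ is a simplicial resolution. For $s:y\to x$ in $\cR_+$, the arrows $Y\to r^*Z_\bullet$ over $s$ correspond bijectively to the arrows $Y\to Z_\bullet$ over $rs$. Hence
\[
\Map_s(\lambda Y,\lambda r^*Z_0)\simeq\Map_{rs}(\lambda Y,\lambda Z_0).
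\]
Any fibrant object occurs as $Z_0$. Taking $s=\id$ gives condition (2) of Definition \ref{def:semi}, and general $s$ gives condition (3).
\end{proof}

\subsection{Exact families}

\begin{defn}
A model semifibration is \emph{exact} if for each $x\in\cR$:
\begin{enumerate}
\item for Reedy cofibrant $S$, the object $\Lat_xS$ is cofibrant, and the colimit defining it is preserved by $\cE(x)\to L(\cE(x))$;
\item for Reedy fibrant $S$, the object $\Mat_xS$ is fibrant, and the limit defining it is preserved by $\cE(x)\to L(\cE(x))$.
\end{enumerate}
\end{defn}

In an exact family, Reedy (co)fibrant sections are objectwise (co)fibrant. Condition (2) holds for every left family, by Lemma \ref{lem:matching} and (M1). A Quillen presheaf, that is, a left family with all $f_!$ left Quillen, also satisfies the dual of that lemma and is therefore exact.

\begin{lemma}\label{lem:anodyne}
In an exact family, an anodyne fibration between Reedy fibrant sections is an objectwise weak equivalence. So is an anodyne cofibration between Reedy cofibrant sections.
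\end{lemma}

\begin{proof}
Let $S\to T$ be such a fibration, and suppose that it is a weak equivalence on $\cR_{<x}$. By exactness, $\Mat_xS\to\Mat_xT$ is a weak equivalence of fibrant objects. Its base change along the fibration $T(x)\to\Mat_xT$ is then a weak equivalence, and hence so is $S(x)\to T(x)$. The second assertion is dual.
\end{proof}

For a finite poset $K$, we make $\cR\times K$ a Reedy category by treating $K$ as direct. Sections of $\cE\times K\to\cR\times K$ are diagrams $k\mapsto S_k$ of sections of $\cE$. The matching objects are those of the individual $S_k$. The latching objects need more care, because $\Lat_x$ need not preserve colimits in the $K$-direction.

\begin{lemma}\label{lem:product}
If $S$ is Reedy cofibrant over $\cR\times K$, then each $S_k$ is Reedy cofibrant. If $\cE$ is exact, then so is $\cE\times K$.
\end{lemma}

\begin{proof}
Fix $x$, and put $a(k)=\Lat_xS_k$ and $b(k)=S_k(x)$. The category $Lat(x,k)$ is the union of the sieves $Lat(x)\times K_{\le k}$ and $(\cR_+/x)\times K_{<k}$, which meet in $Lat(x)\times K_{<k}$. Therefore
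\begin{equation}\label{eq:product}
\Lat_{(x,k)}S=a(k)\sqcup_{\colim a}\colim b,
\end{equation}
with both colimits taken over $K_{<k}$. Reedy cofibrancy of $S$ thus says that $a\to b$ is a projective cofibration for every $x$. It is then an objectwise cofibration, which proves the first assertion.

Let $\cE$ be exact. Then $a$ and $b$ are objectwise cofibrant. The object \eqref{eq:product} is cofibrant because $\colim a\to\colim b$ is a cofibration. The same decomposition of $Lat(x,k)$, together with exactness for the $S_j$, computes the homotopy colimit by the formula \eqref{eq:product} read in $L(\cE(x))$. We must show that the two readings agree.

In $\Fun(K_{<k},\cE(x))$, choose a cofibrant replacement $a'\to a$, and factor $a'\to b$ as a cofibration $a'\to b'$ followed by a weak equivalence. By (M1), the homotopy colimit is $a(k)\sqcup_{\colim a'}\colim b'$. This is the value on $a\sqcup_{a'}b'$ of the left Quillen functor
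\[
a\backslash\Fun(K_{<k},\cE(x))\longrightarrow a(k)\backslash\cE(x),\qquad c\longmapsto a(k)\sqcup_{\colim a}\colim c.
\]
The map $b'\to a\sqcup_{a'}b'$ is objectwise a cobase change, along a cofibration, of a weak equivalence of cofibrant objects. Hence $a\sqcup_{a'}b'\to b$ is a weak equivalence between cofibrant objects under $a$, and the functor preserves it. This gives condition (1). Condition (2) is inherited directly from $\cE$.
\end{proof}

\begin{prop}\label{prop:rectify}
Let $\cE$ be exact, with derived family $\lambda:\cE\to\cX$. Let $S$ be a Reedy cofibrant-fibrant section over an initial segment $\cD$, and let $T\in\Sect(\cR,\cX)$ extend $\lambda S$. Then $S$ has a Reedy cofibrant-fibrant extension $\bar S$ to $\cR$, with an equivalence $H:\lambda\bar S\to T$ that is the identity over $\cD$.
\end{prop}

\begin{proof}
We construct $\bar S$ and $H$ by transfinite induction, taking unions at limit stages. Suppose that they are given over $\cR_{<x}$. The restriction functor $\rho$ from $\Sect(\cR_{\le x},\cX)$ to $\Sect(\cR_{<x},\cX)$ is a categorical fibration. So $H$ lifts to an equivalence $T_1\to T|_{\cR_{\le x}}$, where $T_1$ extends $\lambda\bar S$.

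By exactness, $A=\Lat_x\bar S$ is cofibrant, $B=\Mat_x\bar S$ is fibrant, and the last part of Proposition \ref{prop:induction} applies to $\lambda$. The functor from extensions of $\bar S$ to extensions of $\lambda\bar S$ is therefore $\cE(x)_{A//B}\to\cX(x)_{A//B}$. It is a localisation by (M3). So $T_1$ is equivalent, in the fibre of $\rho$, to the image of a factorisation $A\to\bar S(x)\to B$ into a cofibration and a fibration. This defines $\bar S$ at $x$. Compose the two equivalences by filling an inner horn over the degenerate triangle on $H$. The composite extends $H$.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:comparison}
Let $\cE\to\cR$ be a model semifibration with a derived family $\lambda:\cE\to\cX$, and let $\Phi:L\Sect(\cR,\cE)\to\Sect(\cR,\cX)$ be the induced functor.
\begin{enumerate}
\item If $\cE$ is exact, then $L(\Sect(\cR,\cE)_{cf})\to\Sect(\cR,\cX)$ is an equivalence.
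\item If $\cE$ is exact, and either all anodyne fibrations or all anodyne cofibrations are objectwise weak equivalences, then $\Phi$ is an equivalence. In particular this holds for every exact left family.
\item If $\cE$ is admissible, then $\Phi$ is an equivalence if and only if $\cE$ is exact.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cA=\Sect(\cR,\cE)_{cf}$ in case (1) and $\cA=\Sect(\cR,\cE)$ in case (2). In the second case we may assume, by duality, that the hypothesis concerns anodyne fibrations. The functor $\cA\to\Sect(\cR,\cX)$ inverts precisely the objectwise weak equivalences. We verify the hypothesis of Lemma \ref{lem:key}.

A functor $J\to\cA_\sigma$ consists of a diagram $S:J\to w\Fun([n],\cA)$ and a cone $T:J^\triangleright\to\cG_n$ on $\lambda S$ with vertex $\sigma$. Regard $S$ as a section over $\cR\times[n]\times J$. The family over this base is exact by Lemma \ref{lem:product}. By Lemma \ref{lem:wfs}, choose an anodyne fibration $S'\to S$ with $S'$ Reedy cofibrant.

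In case (1), $S$ is Reedy fibrant. So $S'$ is too, and $S'\to S$ is an objectwise weak equivalence by Lemma \ref{lem:anodyne}. In case (2), $S'\to S$ is an objectwise weak equivalence by hypothesis. We then choose an anodyne cofibration from $S'$ to a Reedy fibrant section, and this is an objectwise weak equivalence by Lemma \ref{lem:anodyne}. In both cases the new diagrams take values in $\cA$, by Lemma \ref{lem:product}. Since $(\cG_n)_{/\sigma}\to\cG_n$ is a Kan fibration, these weak equivalences lift to a zig-zag of functors $J\to\cA_\sigma$. We may therefore assume that $S$ is Reedy cofibrant-fibrant.

Put $K=[n]\times J^\triangleright$. Refine its order to a linear one in which the sieve $[n]\times J$ comes first. Order $\cR\times K$ lexicographically, comparing the $K$-coordinates first. This is an induction order having $\cR\times[n]\times J$ as an initial segment. Proposition \ref{prop:rectify}, applied to $\cE\times K$, extends $S$ to a diagram $\bar S:J^\triangleright\to\Fun([n],\cA)$ with $\lambda\bar S\simeq T$ relative to $J$. In particular $\bar S$ takes values in $w\Fun([n],\cA)$. The cone $T$ has a canonical lift to $(\cG_n)_{/\sigma}$, which extends the given lift over $J$. Transporting it along the equivalence, relative to $J$, gives a lift of $\lambda\bar S$. Thus $J\to\cA_\sigma$ extends over $J^\triangleright$. This proves (1) and (2); left families are covered by Lemma \ref{lem:matching}.

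One implication of (3) follows from (2). For the other, let $\cE$ be admissible and let $\Phi$ be an equivalence. Let $S$ be a Reedy cofibrant section over $\cD=\cR_{<x}$. By admissibility, $S$ is objectwise cofibrant and $\Lat_xS$ is cofibrant. Corollary \ref{cor:ext} provides a map
\[
u:\ext(\lambda S)\longrightarrow\lambda(\ext S)
\]
that is the identity over $\cD$. Its component at $x$ is the canonical map from the homotopy colimit of the objects $s_!S(y)$ to $\Lat_xS$. We show that $u$ is invertible.

Work in homotopy categories. As $\Phi$ is an equivalence, we may identify $u$ with $\Phi(v)$ for some $v:V\to\ext S$. The restriction $v|_\cD$ is objectwise invertible, and hence is invertible in the homotopy category of $\Sect(\cD,\cE)$. The functor $\ext$ is left Quillen, so restriction is a bijection
\[
[\ext S,V']\cong[S,V'|_\cD]
\]
for every section $V'$. Let $w:\ext S\to V$ correspond to $(v|_\cD)^{-1}$. The same bijection gives $vw=\id$. The endomorphism $\Phi(wv)$ of $\ext(\lambda S)$ is the identity over $\cD$, so it is the identity by Corollary \ref{cor:ext}. Thus $u$ is invertible. The argument for matching objects is dual.
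\end{proof}

\begin{exm}\label{exm:product}
Let $P=\{p_i,q_i\}_{0\le i\le2}$, where each element is smaller than all those of larger index. Let $\cR=P\star\{x\}$, regarded as a direct category. Take all fibres to be $\SSet$. Let the transition functors be the identity within $P$, and $X\mapsto X\times X$ along the arrows to $x$.

This left family is admissible. Only the functor $\Lat_xX=\colim_P(X\times X)$ needs attention. For a fixed diagram $Y$, the functor $X\mapsto\colim_P(X\times Y)$ preserves colimits. It sends a generating (trivial) cofibration $P(p,-)\times i$ to $i\times\colim_{P_{\ge p}}Y$, so it preserves (trivial) cofibrations. Changing one variable at a time, we see that $\Lat_x$ does too.

The family is not exact. The diagram $X=P(p_0,-)\sqcup P(q_0,-)$ is cofibrant, and $X\times X$ has the summand $P(p_0,-)\times P(q_0,-)$. The colimit of this summand is a point, while its homotopy colimit is $|\{p_1,q_1,p_2,q_2\}|\simeq S^1$. By Theorem \ref{thm:comparison}(3), $\Phi$ is not an equivalence.
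\end{exm}

\begin{rem}
The gap in \cite{BAL} is at the end of the proof of the comparison theorem, in \S3.3. The injective fibrancy recorded in Lemma \ref{lem:matching} is used there together with its dual. In general the dual fails when the functors $s_!$ do not preserve colimits.
\end{rem}

\subsection{Crowns}

Crowns were defined before Theorem \ref{intro:crowns}. For an element $p$ of a poset, write ${\downarrow}p$ for the principal sieve of elements $\le p$.

\begin{lemma}\label{lem:amalgam}
Let $P$ be a poset without crowns, whose chains have bounded length. Let $D:P\to\cM$ be a diagram of cofibrations between cofibrant objects of a model category. Then $\colim D$ is cofibrant and is preserved by $\cM\to L\cM$, and each map $D(p)\to\colim D$ is a cofibration.
\end{lemma}

\begin{proof}
Two elements with a common lower bound have a meet, since two distinct maximal lower bounds would give a crown with $n=2$. Consequently a non-empty subset with an upper bound has a least upper bound, namely any minimal one.

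Given a sieve $Q\subset P$ and a connected component $K$ of $P\setminus Q$, let $\partial K$ be the set of elements of $Q$ lying below some element of $K$. Call $Q$ \emph{good} if each $\partial K$ is empty or has an upper bound in $Q$. Principal sieves are good. We enlarge good sieves in the manner of the tree decompositions of chordal graphs.

\emph{Successor step.} Let $Q$ be good and let $K$ be a component of $P\setminus Q$. We claim that $\partial K$ is empty or principal, and equals ${\downarrow}k\cap Q$ for some $k\in K$. This is clear if $\partial K$ is empty. Otherwise let $p\in Q$ be an upper bound for it.

Take $q,q'\in\partial K$. Choose a shortest sequence $k_1,\dots,k_m$ in $K$ such that $q\le k_1$, $q'\le k_m$, and each pair $k_i,k_{i+1}$ has a common lower bound $c_i\in K$. If $m\ge2$, then
\[
(a_0,\dots,a_m)=(q,c_1,\dots,c_{m-1},q'),\qquad(b_0,\dots,b_m)=(p,k_1,\dots,k_m)
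\]
is a crown. Indeed, $c_i\not\le p$ because $Q$ is a sieve, and any further relation $a_i\le k_j$ would shorten the sequence. So $m=1$, and any two elements of $\partial K$ lie below a single element of $K$. Each set ${\downarrow}k\cap Q={\downarrow}k\cap{\downarrow}p$, for $k\in K$, is empty or principal. A maximal such set must therefore be all of $\partial K$, which proves the claim.

For this $k$, the sieve $Q\cup{\downarrow}k$ is good. The components other than $K$, and their boundaries, are unchanged. The components of $K\setminus{\downarrow}k$ have their boundaries in ${\downarrow}k$.

\emph{Limit step.} Let $Q$ be the union of an increasing well-ordered family of good sieves $Q_\alpha$, and let $K$ be a component of $P\setminus Q$ with $\partial K\ne\emptyset$. Since $K$ lies in one component of $P\setminus Q_\alpha$, the set $\partial K\cap Q_\alpha$, once non-empty, has a least upper bound $j_\alpha\in Q_\alpha$. The $j_\alpha$ increase, so they are eventually constant, and their final value bounds $\partial K$. Hence $Q$ is good.

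Starting from any ${\downarrow}p$, we can thus exhaust $P$ by a continuous chain of sieves, each step of which attaches some ${\downarrow}k$ along the empty sieve or along some ${\downarrow}q$. The nerves are glued in the same way. Both in $\cM$ and in $L\cM$, the colimit of $D$ is therefore obtained from $D(p)$ as a transfinite composite of cobase changes of maps $\emptyset\to D(k)$ or $D(q)\to D(k)$. These are cofibrations between cofibrant objects, so (M1) gives all the assertions. The case of empty $P$ is trivial.
\end{proof}

Call a category \emph{homotopy discrete} if the components of its classifying space are contractible.

\begin{lemma}\label{lem:cosieves}
If, for every $x\in\cR$, all cosieves in $Lat(x)$ are homotopy discrete, then each $\cR_+/x$ is a poset without crowns.
\end{lemma}

\begin{proof}
It suffices to treat $Lat(x)$, since a terminal object is neither the target of distinct parallel arrows nor part of a crown. The degree of an object of $Lat(x)$ means that of its source.

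Call a full subcategory $C\subset Lat(x)$ convex if it contains $d$ whenever there are arrows $c\to d\to c'$ with $c,c'\in C$. We first show that such a $C$ is homotopy discrete. It is a sieve in the cosieve $V$ that it generates. Add the objects of $V\setminus C$ in order of degree. Adding $v:y\to x$ attaches a cone on the cosieve $\{t\in Lat(y):vt\in V\}$, which is homotopy discrete. Up to homotopy, $|V|$ is thus obtained from $|C|$ by attaching cells of dimensions $0$ and $1$. Each component of $|C|$ is then a homotopy retract of a component of $|V|$, so it is contractible.

Suppose that there are two distinct arrows $a\to b$ in $Lat(x)$, and choose them with $\deg b-\deg a$ minimal. Let $C$ be the convex hull of $\{a,b\}$. For $c\in C\setminus\{b\}$ there is exactly one arrow $a\to c$. Define a functor from $C$ to the free group on $\Hom(a,b)$ by sending a non-identity arrow $c\to b$ to the generator $a\to c\to b$, and all other arrows to $1$. It is non-trivial on the loop formed by the two arrows, which is a contradiction. So $Lat(x)$ is a poset.

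Finally let $C$ be the convex hull of a crown, and cover it by the contractible sieves $C_j=C\cap{\downarrow}b_j$. If $n\ge3$, then $C_i\cap C_{i+1}$ has least element $a_i$, and all other intersections of two or more of the $C_j$ are empty. If $n=2$, then $C_0\cap C_1$ is a disjoint union of two posets, with least elements $a_0$ and $a_1$. In both cases $|C|\simeq S^1$, again a contradiction.
\end{proof}

\begin{thm}\label{thm:crowns}
The following are equivalent.
\begin{enumerate}
\item Each slice $\cR_+/x$ is a poset without crowns.
\item Every left family over $\cR$ is exact.
\item For every left family, $\Phi:L\Sect(\cR,\cE)\to\Sect(\cR,L\cE)$ is an equivalence.
\item For every left family, $\Phi$ is essentially surjective.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $S$ be Reedy cofibrant. We show by induction on $\deg x$ that $\Lat_xS$ is cofibrant and a homotopy colimit, and that $s_!S(y)\to S(x)$ is a cofibration for each $s\in Lat(x)$. By induction the objects $D(s)=s_!S(y)$ are cofibrant. For $t:y'\to y$ in $\cR_+$, the map $D(st)\to D(s)$ is the image under $s_!$ of the cofibration $t_!S(y')\to S(y)$, so it is a cofibration. Lemma \ref{lem:amalgam} thus applies to $D$. As $\Lat_xS\to S(x)$ is a cofibration, this completes the induction. The condition on matching objects holds for every left family.

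(2)$\Rightarrow$(3) follows from Proposition \ref{prop:derived} and Theorem \ref{thm:comparison}(2), and (3)$\Rightarrow$(4) is clear.

(4)$\Rightarrow$(1). Let $U\subset Lat(x)$ be a cosieve. Apply Construction \ref{const:test} with $\cN=\{0<1\}$ and $\psi$ as in Remark \ref{rem:weaker}, and take $\alpha$ constant at $1$. The diagram \eqref{eq:test} is a point on $U$ and is empty elsewhere. Its colimit is $\pi_0U$ and its homotopy colimit is $|U|$.

Choose an induction order in which $\cD=\cR_{<x}$ consists of the objects of degree less than $\deg x$, and let $T=\ext(\lambda A^\alpha|_\cD)$. By (4), $T\simeq\lambda S$ for a strict section $S=(A,G)$. The fibres over $\cD$ are posets equal to their own localisations, so $S|_\cD=A^\alpha|_\cD$. All objects of $\cE$ are cofibrant. The second component of the latching map of $\lambda S$ at $x$ is therefore the composite
\[
|U|\longrightarrow\pi_0U\longrightarrow G(\id_x).
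\]
It is an equivalence, because the latching map of $T$ at $x$ is one. Thus $|U|$ is a homotopy retract of a discrete space, and $U$ is homotopy discrete. Lemma \ref{lem:cosieves} gives (1).
\end{proof}

\begin{rem}\label{rem:delta}
If some $Lat(x)$ is itself not homotopy discrete, then strictification fails even for an admissible family. In Construction \ref{const:test}, let $\cN$ be the terminal category and let $\psi$ pick out $\Delta^0$. Sections are then functors $G:\cR/x\to\SSet$ that are a point on $\Sigma$. The components of their latching objects are the usual latching objects of $G$, so the family is admissible by the classical Reedy theory. It is not exact, since $\Lat_x$ is constant at $\pi_0Lat(x)$ while the homotopy colimit is $|Lat(x)|$. By Theorem \ref{thm:comparison}(3), $\Phi$ is not an equivalence. This applies to $\cR=\Delta$ and $x=[2]$.
\end{rem}

\end{document}
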